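\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\pres}[2]{\langle {#1}\mid {#2}\rangle}
\newcommand{\gp}[1]{\langle {#1}\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\begin{document}
\begin{frontmatter}
\title{A short proof of the Bogley--Williams theorem on shift extensions of cyclically presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogley and Williams proved that the groups $\pres{t,y}{t^n,y^rt^Ay^{-s}t^{-A}}$ are coherent, subgroup separable, and virtually of geometric dimension at most two, and that their finite subgroups are metacyclic. They also gave a condition for virtual freeness and determined when the groups are finite. We derive all of this from one structural fact: the normal closure of $y$ is free-by-cyclic, and it remains so when suitable powers of its generators are killed. The only substantial results used are the Kurosh subgroup theorem and M.~Hall's theorem on free groups.
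\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $w$ be a word in generators $x_i$ indexed by the integers modulo $n$. Imposing $w$ and all of its translates under $x_i\mapsto x_{i+1}$ as relators produces the \emph{cyclically presented group} $G_n(w)$. Translation of subscripts is an action of $\Z_n$ on this group, and $G_n(w)\rtimes\Z_n$ is known as the \emph{shift extension}. This note concerns the shift extensions
\[
E=\pres{t,y}{t^n,\ y^rt^Ay^{-s}t^{-A}}.
\]
Whenever $f(r-s)\equiv0$~mod~$n$, the retraction $E\to\gp{t}$ sending $y$ to $t^f$ has a cyclically presented kernel. These kernels form the class $\mathfrak{M}$ of Bogley and Williams~\cite{BW}, which brings together several families of finite metacyclic generalized Fibonacci groups, including families found in~\cite{JWW,CR}.

We call a group \emph{metacyclic} if it is cyclic-by-cyclic, and \emph{coherent} if all its finitely generated subgroups have finite presentations. It is \emph{subgroup separable} if, for each finitely generated subgroup $H$ and each element $w\notin H$, some finite index subgroup contains $H$ but not $w$. It has \emph{geometric dimension at most two} if it is the fundamental group of an aspherical CW complex of dimension at most two. We give a new proof of the first main theorem of~\cite{BW}.

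\begin{maintheorem}[Bogley and Williams]\label{thm:main}
Let $r,n,s,A$ be integers with $n>0$, and put $m=n/(n,A)$.
\begin{enumerate}
\item[(a)] All finite subgroups of $E$ are metacyclic.
\item[(b)] If $r^m\neq s^m$ or $r=s=0$, then $E$ is virtually free.
\item[(c)] $E$ is finite precisely when $r^m\neq s^m$ and one of the following holds:
\begin{itemize}
\item[(i)] $(n,A)=(r,s)=1$, and then $E$ is metacyclic of order $n|r^n-s^n|$;
\item[(ii)] $E=\gp{t}\cong\Z_n$;
\item[(iii)] $n=1$, and then $E\cong\Z_{|r-s|}$.
\end{itemize}
Moreover, (ii) holds if and only if $|r-s|=1$ and either $rs=0$ or $A\equiv0$~mod~$n$.
\item[(d)] $E$ is coherent and subgroup separable, and some subgroup of finite index in $E$ has geometric dimension at most two.
\end{enumerate}
\end{maintheorem}

The degenerate case (iii) is not listed in~\cite{BW}, where the proof of~(c) takes $\gp{t}$ to be nontrivial. It is needed if $n=1$ is allowed, as $r=4$, $s=2$ shows. Each group in $\mathfrak{M}$ has index $n$ in its group $E$, so the corresponding statements for $\mathfrak{M}$ follow at once. We do not revisit the explicit metacyclic presentations and the fixed point results that also appear in~\cite{BW}.

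We fix some notation. Let $\G$ be the normal closure of $y$ in $E$, and let $x_i=t^iyt^{-i}$. Then $E=\G\rtimes\gp{t}$, where $\gp{t}\cong\Z_n$ and
\begin{equation}\label{eq:Gamma}
\G=\pres{x_i\ (i\in\Z_n)}{x_i^r=x_{i+A}^s\ (i\in\Z_n)},
\end{equation}
since eliminating the $x_i$ from the shift extension of~(\ref{eq:Gamma}) returns the presentation of~$E$. When $r$ and $s$ are not both zero we put
\begin{equation}\label{eq:notation}
\begin{gathered}
d=(n,A),\qquad m=n/d,\qquad g=(r,s),\\
\rho=r/g,\qquad \sigma=s/g,\qquad \mu=|\rho^m-\sigma^m|.
\end{gathered}
\end{equation}
By convention $\Z_0=\Z$, an element of order $0$ is one of infinite order, and every integer divides~$0$. For $k\geq0$, let $\G_k$ be the quotient of $\G$ by the relations $x_i^{gk}=1$ $(i\in\Z_n)$.

\begin{maintheorem}\label{thm:fbc}
Suppose that $r$ and $s$ are not both zero, and let $k\geq0$ divide~$\mu$. Then $\G_k$ has a free normal subgroup with quotient $\Z_{gk}$, and each $x_i$ has order $gk$ in $\G_k$. Moreover, $\G_\mu=\G$.
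\end{maintheorem}

The proof of Theorem~\ref{thm:main} in~\cite[Section~2]{BW} decomposes $E$ as a tree of groups with a metacyclic vertex group, and later decomposes $\G$ as another tree of groups. It then applies Bass--Serre theory, the virtual freeness of finite graphs of finite groups, a coherence lemma of Wilton, an asphericity theorem of Chiswell, Collins and Huebschmann, and a separability theorem of Tretkoff. Theorem~\ref{thm:fbc} lets us dispense with all of these. It exhibits $E$ as (free-by-cyclic)-by-cyclic, which immediately gives (a), (b) and the dimension bound. Free-by-cyclic groups need not be subgroup separable~\cite{BKS}, but the quotients $\G_k$ reduce that property to the virtually free case.

We rely on the following classical facts.
\begin{itemize}
\item[(F1)] A normal subgroup of a free product is free if its intersection with each factor is free.
\item[(F2)] A free product of coherent groups is coherent.
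\item[(F3)] Free groups are subgroup separable~\cite{Hall}.
\item[(F4)] A group is coherent, or subgroup separable, if a subgroup of finite index has that property (for the latter see~\cite[Lemma~1.1]{Scott}).
\end{itemize}
The first two come from the Kurosh theorem~\cite[Theorem~IV.1.10]{LS}, by which a subgroup $H$ of a free product is the free product of a free group and of the intersections of $H$ with certain conjugates of the factors. For (F2), note that if $H$ is finitely generated then only finitely many of these pieces are nontrivial, and each is finitely generated, being a retract of~$H$.

Several of the ideas have precedents. The group $\G$ and its splitting into $d$ free factors are used in~\cite{BW}. The calculation in Lemma~\ref{lem:centre} is the one behind Pride's result~\cite{Pride} that $G_m(x_0^\rho x_1^{-\sigma})$ is cyclic. When $\mu=0$ the free factors are generalized Baumslag--Solitar groups; a remark in~\cite{BW}, credited to Button, notes that they are virtually direct products of a free group with~$\Z$. Levitt~\cite[Proposition~4.1]{Levitt} shows that generalized Baumslag--Solitar groups with nontrivial centre are free-by-cyclic, using a map to $\Z$ that is injective on the centre, and our proof of Theorem~\ref{thm:fbc} adapts that device to allow torsion. In Lemma~\ref{lem:separate} we add fixed points to an action and transport it by a bijection, a standard technique found for example in~\cite{GKM}. That free products preserve subgroup separability is due to Romanovskii~\cite{Rom} and Burns~\cite{Burns}, though we do not need their theorem.

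Section~\ref{sec:Gamma} contains the proof of Theorem~\ref{thm:fbc}, and Section~\ref{sec:E} deduces Theorem~\ref{thm:main}.

\section{The Structure of the Group $\G$}\label{sec:Gamma}

Assume in this section that $r$ and $s$ are not both zero. Translation by $A$ divides $\Z_n$ into $d$ orbits of length $m$. Hence~(\ref{eq:Gamma}) gives
\begin{equation}\label{eq:split}
\G=P_0\ast\cdots\ast P_{d-1},
\end{equation}
where $P_j$ is a copy, under $a_i\mapsto x_{j+iA}$, of
\[
P=\pres{a_i\ (i\in\Z_m)}{a_i^r=a_{i+1}^s\ (i\in\Z_m)}.
\]
Since $(\rho,\sigma)=1$, both $\rho$ and $\sigma$ are coprime to $\mu$. When $\mu=0$ this says that $\rho,\sigma\in\{\pm1\}$.

\begin{lemma}\label{lem:centre}
Let $z=a_0^g\in P$. Then $z^\mu=1$, and $\gp{a_i^g}=\gp{z}$ for all $i$. Consequently $z$ is central, and $P/\gp{z}$ is the free product of the $m$ groups $\gp{a_i}/\gp{z}\cong\Z_g$.
\end{lemma}

\begin{proof}
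The elements $u_i=a_i^g$ satisfy $u_i^\rho=u_{i+1}^\sigma$. Going once around the cycle,
\[
u_i^{\rho^m}=u_{i+1}^{\rho^{m-1}\sigma}=\cdots=u_i^{\sigma^m},
\]
so $u_i^\mu=1$. As $\rho$ and $\sigma$ are coprime to $\mu$, we get
$\gp{u_i}=\gp{u_i^\rho}=\gp{u_{i+1}^\sigma}=\gp{u_{i+1}}$.
Thus $z$ is a power of every generator, so it is central. Killing $z$ amounts to killing every $a_i^g$, which makes the defining relations of $P$ redundant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbc}]
By~(\ref{eq:split}) and Lemma~\ref{lem:centre}, the group $\G_k$ is the free product of $d$ copies of $Q=P/\gp{z^k}$, and $\G_\mu=\G$.

Choose an integer $c$, coprime to $g\mu$, with $\sigma c\equiv\rho$~mod~$\mu$. If $\mu=0$, take $c=\rho\sigma$. Otherwise, use the Chinese remainder theorem to find a solution of the congruence that is $1$ modulo each prime dividing $g$ but not $\mu$. From $\sigma^mc^m\equiv\rho^m\equiv\sigma^m$ we get $c^m\equiv1$~mod~$\mu$. Therefore
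\[
r\equiv sc\qquad\text{and}\qquad sc^m\equiv s\qquad\text{mod }g\mu,
\]
and so $a_i\mapsto c^i$ $(0\leq i<m)$ defines a homomorphism $\phi:Q\to\Z_{gk}$. In $Q$ we have $a_i^{gk}=1$, while $\phi(a_i)$ generates $\Z_{gk}$. Hence $a_i$ has order $gk$, and $K=\ker\phi$ meets each $\gp{a_i}$ trivially.

Since $\gp{z}\leq\gp{a_i}$, it follows that $K$ embeds in $Q/\gp{z}=P/\gp{z}$ as a normal subgroup that meets each free factor $\gp{a_i}/\gp{z}$ trivially. By (F1), $K$ is free. Now map $\G_k$ onto $\Z_{gk}$ by using $\phi$ on each copy of $Q$. The kernel meets each of these in a copy of $K$, so by (F1) it too is free.
\end{proof}

\section{Subgroups of the Group $E$}\label{sec:E}

If $\mu=0$ then Theorem~\ref{thm:fbc} applies to every $k\geq1$, and all of these quotients $\G_k$ are virtually free. The next lemma shows that they detect membership in finitely generated subgroups.

\begin{lemma}\label{lem:separate}
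In the notation~(\ref{eq:notation}), let $H\leq\G$ be finitely generated and let $w\in\G\setminus H$. Then for some $k\geq1$ the image of $w$ in $\G_k$ lies outside the image of~$H$.
\end{lemma}

\begin{proof}
Choose words in the $x_i^{\pm1}$ representing $w$ and a finite set of generators of~$H$. Let $X=\G/H$, and let $S\subseteq X$ be the finite set of cosets $vH$, where $v$ runs over the terminal segments of these words, including the empty word and the words themselves.

Let $z_j\in P_j$ correspond to $z$. For distinct $p,q\in S$, the set $\{l\in\Z:z_j^lp=q\}$ is empty or a coset of a subgroup of $\Z$, and it does not contain $0$. So for large $N$ it contains no multiple of $N!$. We may therefore choose $k\geq1$ such that, for every $j$, the points of $S$ lie in distinct $\gp{z_j^k}$-orbits.

Let $X_j$ be the set of $\gp{z_j^k}$-orbits in $X$. Because $z_j$ is central in $P_j$, the group $P_j/\gp{z_j^k}$ acts on $X_j$, and the projection $X\to X_j$ is $P_j$-equivariant. This projection is injective on $S$, so we regard $S$ as a subset of $X_j$. Add fixed points to each $X_j$ to make it countably infinite, and then identify all the $X_j$ with one set $Y\supseteq S$ by bijections that are the identity on $S$. The actions of the free factors $P_j/\gp{z_j^k}$ now define an action of $\G_k$ on $Y$.

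If a letter $x_i^{\pm1}$ sends $p\in S$ to $q\in S$ in $X$, then by equivariance it does so in~$Y$. Reading the chosen words from right to left, we see that each has the same effect on the point $1H\in S$ in $Y$ as it has in $X$. So the image of $H$ in $\G_k$ fixes this point of $Y$, and the image of $w$ does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r=s=0$ then $\G$ is free of rank $n$. Thus $E$ is infinite and virtually free, its finite subgroups embed in $E/\G\cong\Z_n$, and (d) follows from (F2)--(F4). In all other cases Theorem~\ref{thm:fbc} provides a series
\[
F\trianglelefteq\G\trianglelefteq E,\qquad F\text{ free},\qquad\G/F\cong\Z_{g\mu},\qquad E/\G\cong\Z_n.
\]
Note that $|r^m-s^m|=g^m\mu$.

\smallskip\noindent(a) A finite subgroup $L$ meets $F$ trivially. So $L\cap\G$ embeds in $\Z_{g\mu}$, and $L/(L\cap\G)$ embeds in $\Z_n$.

\smallskip\noindent(b) If $r^m\neq s^m$ then $F$ has finite index $ng\mu$ in $E$.

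\smallskip\noindent(c) If $\mu=0$ then $E$ is infinite, so let $\mu\neq0$. Clearly $E$ is finite in cases (ii) and~(iii). In case~(i) we have $d=g=1$, so $\G=\gp{x_0}$ by Lemma~\ref{lem:centre}. This group has order $\mu=|r^n-s^n|$ by Theorem~\ref{thm:fbc}, and $E$ is as described. Conversely, suppose that $E$ is finite and that (ii) and (iii) fail, so $\G\neq1$ and $n\geq2$. A free product of two or more nontrivial groups is infinite. Applied to~(\ref{eq:split}) this gives $d=1$, so $m=n\geq2$; applied to $P/\gp{z}$ it then gives $g=1$.

For the last assertion we allow any $\mu$. Each $x_i$ has order $g\mu$, so $E=\gp{t}$ if and only if $g\mu=1$, that is, if and only if
\[
r^m-s^m=(r-s)(r^{m-1}+r^{m-2}s+\cdots+s^{m-1})=\pm1.
\]
This requires $|r-s|=1$. Given that, the equation holds if $rs=0$. If $rs\neq0$ then $r$ and $s$ have the same sign, so the second factor is a sum of $m$ nonzero integers of one sign. It equals $\pm1$ exactly when $m=1$, which means $A\equiv0$~mod~$n$.

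\smallskip\noindent(d) The group $P/\gp{z}$ is coherent by Lemma~\ref{lem:centre} and (F2). A finitely generated subgroup of $P$ therefore has a cyclic normal subgroup with finitely presented quotient, and so is finitely presented. Thus $P$ is coherent, and hence so are $\G$ and $E$, by (F2) and (F4).

If $\mu\neq0$, the other two claims follow from (b), (F3) and (F4), so let $\mu=0$. Given $H$ and $w$ as in Lemma~\ref{lem:separate}, the resulting group $\G_k$ is virtually free by Theorem~\ref{thm:fbc}. By (F3) and (F4) it has a finite index subgroup containing the image of $H$ but not that of $w$. Taking the preimage shows that $\G$ is subgroup separable, and hence so is $E$.

Finally, $\G\cong F\rtimes\Z$ is the fundamental group of the mapping torus of a cellular self-homotopy equivalence of a wedge of circles. This complex has dimension at most two. It is aspherical, since its infinite cyclic cover is homotopy equivalent to the wedge. So the index $n$ subgroup $\G$ has geometric dimension at most two.
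\end{proof}

\end{document}
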